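\documentclass[10pt,a4paper]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Wmod}{\mathcal{W}}
\newcommand{\Leb}[1]{\mathscr{L}^{#1}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\mom}{\tilde{\mathrm m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}

\title{A short proof of finiteness and convergence for modified Wasserstein
distances with a mobility on a bounded interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the main results of \cite{LM} on transport
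distances whose mobility is defined on a bounded interval: the bound on the
distance and the criterion for convergence, both in $\R^d$ and in a bounded
domain. All of them follow from one estimate, obtained by interpolating linearly
between each of the two densities and a third one. Neither Wasserstein geodesics
nor the heat flow are needed. In the bounded case the proof works for every
exponent $p>1$ and for Lipschitz domains that need not be convex.
\end{abstract}

\section{Introduction}

In \cite{LM}, Lisini and Marigonda extend the distances of Dolbeault, Nazaret and
Savar\'e \cite{DNS} to concave mobilities $h$ defined on a bounded interval
$(a,b)$, such as $h(r)=r(1-r)$ on $(0,1)$. These distances are modelled on the
Benamou--Brenier formula \cite{BB}: one minimizes
\[
\int_0^1\!\!\int \frac{|\ww_t|^p}{h(\rho_t)^{p-1}}\,\d x\,\d t
\qquad\text{subject to}\qquad \partial_t\rho_t+\nabla\cdot\ww_t=0
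\]
with prescribed $\rho_0$ and $\rho_1$. Since $h$ may vanish at both $a$ and $b$,
it is not evident that the infimum is finite, or that it is small for weakly
close densities. The main results of \cite{LM}, Theorems 4.1--4.4 in the
numbering of the arXiv version, answer both questions. They are still the
reference for these facts; see for instance \cite{GHL}. Finiteness criteria in
related settings can be found in \cite{CLSS,ZM}.

The proofs in \cite{LM} first push the densities away from the upper endpoint and
then join them by a Wasserstein geodesic. The second step depends on the
$L^\infty$ bound along displacement interpolation, which goes back to
\cite{McCann}. In $\R^d$ the first step is a dilation. In a bounded domain it is
the Neumann heat flow, controlled by entropy dissipation and by a uniform decay
estimate; this requires $p=2$ and a smooth convex domain.

Here the only curve whose action we estimate goes linearly from $\rho_0$ to an
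auxiliary density $\sigma$, and then linearly to $\rho_1$. Its cost is bounded by
a negative Sobolev norm weighted by $\sigma$ alone (Lemma \ref{lem:main}), so the
whole problem is to choose $\sigma$. In a bounded domain we mix $\rho_0$ with a
constant. In $\R^d$ we take the law of a point on a random polygonal line with
three sides. One side may well carry densities above the admissible bound: we
just give it a small weight.

Several ingredients have earlier sources. Lemma \ref{lem:main} adapts to the
present action Peyre's proof of $W_2(\mu,\nu)\le2\|\mu-\nu\|_{\dot H^{-1}(\mu)}$
\cite{Peyre}; a version of that inequality for general $p$ is in \cite{Ledoux}.
Dilation, the time change $t\mapsto t^p$ and mixing with a fixed density all
appear in \cite{LM}. Averaging over random paths is familiar from congested
transport \cite{CJS}, and paths that spread, translate and contract are used for
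a different purpose in \cite{CCN}.

We obtain the following results, numbered as their counterparts in \cite{LM}.
None of the lemmas of that paper is used.
\begin{itemize}
\item In $\R^d$, for densities of equal mass, the $p$-th power of the distance is
bounded by the $p$-th moments (Theorem \ref{th:fin}), and weak$^*$ convergence
with convergence of the moments implies convergence in the distance (Theorem
\ref{th:conv}).
\item In a bounded Lipschitz domain, the admissible densities of given mass form
a bounded set (Theorem \ref{th:finO}), on which weak$^*$ convergence implies
convergence in the distance (Theorem \ref{th:convO}).
\end{itemize}
The arXiv version of \cite{LM} prints the moment bound without the power $p$.
That form fails for small masses, as we check in the Appendix. It holds, and
follows from ours, when the mass is bounded from below.

\section{Preliminaries}

Throughout, $1<p<\infty$, $1/p+1/q=1$, and $a<b$ are real numbers. Weak$^*$
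convergence of measures is understood in duality with $C_c(\R^d)$.

\subsection{Action function}

As in \cite{LM}, $\mathcal A_p(a,b)$ is the class of convex, lower semicontinuous
functions $\phi:\R\times\R^d\to[0,+\infty]$ with the following properties. The
interior of $\{\phi<+\infty\}$ is $(a,b)\times\R^d$. Whenever $\phi(r,\cdot)$ is
not identically $+\infty$, we have $\phi(r,0)=0$ and
$\phi(r,s\ww)=|s|^p\phi(r,\ww)$ for $s\neq0$. Finally, $\phi(r_0,\cdot)$ is finite
and positive on $\R^d\setminus\{0\}$ for some $r_0$. The model is
$\phi(r,\ww)=|\ww|^p/h(r)^{p-1}$. We set
\[
\delta(r):=\min\{r-a,\,b-r\},\qquad \bar r:=\frac{a+b}2,\qquad
\kappa^p:=\Big(\frac{b-a}2\Big)^{p-1}\max_{|\ww|=1}\phi(\bar r,\ww).
\]
The constant $\kappa>0$ is finite, because a finite convex function is
continuous. Since $\delta$ is concave and non-negative on $[a,b]$,
\begin{equation}\label{eq:concave}
\delta\big((1-s)r+sr'\big)\ge s\,\delta(r')
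\qquad\text{for } r,r'\in[a,b],\ s\in[0,1].
\end{equation}

\begin{lemma}\label{lem:phi}
If $\phi\in\mathcal A_p(a,b)$, then $\phi(r,0)=0$ for $r\in[a,b]$, and
$\phi(r,\ww)\le\kappa^p|\ww|^p/\delta(r)^{p-1}$ for $r\in(a,b)$.
\end{lemma}

\begin{proof}
The identity $\phi(r,0)=0$ extends from $(a,b)$ to $[a,b]$ by lower
semicontinuity. Given $r\in(a,b)$, let $r_*$ be a nearest endpoint and
$s:=2\delta(r)/(b-a)$. Then $(r,\ww)=(1-s)(r_*,0)+s(\bar r,\ww/s)$, and convexity
gives $\phi(r,\ww)\le s^{1-p}\phi(\bar r,\ww)$.
\end{proof}

\subsection{Continuity equation and distance}

Let $\Omega\subset\R^d$ be open, possibly $\Omega=\R^d$, and let
$\gamma:=\chi_\Omega\Leb d$. An \emph{admissible curve} is a pair of Borel maps
$\rho:[0,1]\times\R^d\to[a,b]$ and $\ww:[0,1]\times\R^d\to\R^d$ such that
$t\mapsto\rho_t\gamma$ is weakly$^*$ continuous, $\ww$ is integrable on bounded
sets for $\d t\otimes\gamma$, and
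\begin{equation}\label{eq:ce}
\int_0^1\!\!\int\big(\rho_t\,\partial_t\psi+\ww_t\cdot\nabla\psi\big)\,
\d\gamma\,\d t=0\qquad\text{for all }\psi\in C^1_c((0,1)\times\R^d).
\end{equation}
The modified Wasserstein distance is given by
\[
\Wmod_{\phi,\gamma}^p(\mu_0,\mu_1):=\inf\Big\{\int_0^1\!\!\int
\phi(\rho_t,\ww_t)\,\d\gamma\,\d t:\ (\rho,\ww)\text{ admissible},\
\rho_0\gamma=\mu_0,\ \rho_1\gamma=\mu_1\Big\}.
\]
The definition in \cite{LM} also allows singular measures. It gives the same
value, since the recession function of $\phi$ is $+\infty$ away from the origin.

For non-negative measures of equal mass, $W_p^p(\mu_0,\mu_1)$ is the infimum of
$\int|x-y|^p\,\d\Sigma$ over the measures $\Sigma\ge0$ with marginals $\mu_0$ and
$\mu_1$. The generalized moment of \cite{LM} is
$\mom_p(\mu):=\int\max\{1,|x|\}^p\,\d\mu$.

\subsection{Two classical facts}

Besides the Hahn--Banach theorem and the duality of Lebesgue spaces, we quote only
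the following.
\begin{enumerate}
\item[(A)] If non-negative measures $\mu_n,\mu$ on $\R^d$ have the same finite
mass, $\mu_n\to\mu$ weakly$^*$, and
$\int|x|^p\,\d\mu_n\to\int|x|^p\,\d\mu<+\infty$, then $W_p(\mu_n,\mu)\to0$
\cite[Theorem 7.12]{Vil}.
\item[(B)] If $\Omega$ is a bounded connected open set with Lipschitz boundary,
then
\[
K:=\Big\{\zeta\in W^{1,q}(\Omega):\ \int_\Omega\zeta\,\d x=0,\
\|\nabla\zeta\|_{L^q(\Omega)}\le1\Big\}
\]
is relatively compact in $L^1(\Omega)$. This is the Poincar\'e inequality combined
with the Rellich--Kondrachov theorem \cite{Leoni}.
\end{enumerate}

\section{An upper bound for the modified Wasserstein distance}

\begin{lemma}[Linear interpolation]\label{lem:main}
Let $\phi\in\mathcal A_p(a,b)$, let $\rho_0,\rho_1,\sigma:\R^d\to[a,b]$ be Borel
functions and let $L\ge0$. Suppose that for $i=0,1$
\begin{equation}\label{eq:test}
\Big|\int\zeta\,(\sigma-\rho_i)\,\d\gamma\Big|\le
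L\Big(\int|\nabla\zeta|^q\,\delta(\sigma)\,\d\gamma\Big)^{1/q}
\qquad\text{for all }\zeta\in C^1_c(\R^d).
\end{equation}
Then $\Wmod_{\phi,\gamma}(\rho_0\gamma,\rho_1\gamma)\le2p\kappa L$.
\end{lemma}

\begin{proof}
Put $\eta:=\delta(\sigma)\gamma$. By \eqref{eq:test}, the map
$\nabla\zeta\mapsto\int\zeta(\sigma-\rho_i)\,\d\gamma$ is a well defined linear
functional of norm at most $L$ on a subspace of $L^q(\eta;\R^d)$. The
Hahn--Banach theorem provides Borel fields $\vv_i$ with
\begin{equation}\label{eq:field}
\int\zeta\,(\sigma-\rho_i)\,\d\gamma=\int\nabla\zeta\cdot\vv_i\,\d\eta
\quad\text{for all }\zeta\in C^1_c(\R^d),\qquad \int|\vv_i|^p\,\d\eta\le L^p.
\end{equation}
Let $s(t):=(2\min\{t,1-t\})^p$, so that $s(0)=s(1)=0$, $s(1/2)=1$ and
$|s'|^p=(2p)^ps^{p-1}$ almost everywhere. With $i=0$ for $t\le1/2$ and $i=1$ for
$t>1/2$, define
\[
\rho_t:=(1-s(t))\rho_i+s(t)\sigma,\qquad \ww_t:=s'(t)\,\delta(\sigma)\,\vv_i .
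\]
Then $\rho_t(x)$ is Lipschitz in $t$, uniformly in $x$, with
$\partial_t\rho_t=s'(t)(\sigma-\rho_i)$. Hence \eqref{eq:ce} follows from
\eqref{eq:field} after an integration by parts in $t$. As $\eta$ is finite on
bounded sets, $\ww$ is locally integrable, and the curve is admissible.

By \eqref{eq:concave} we have $\delta(\rho_t)\ge s(t)\delta(\sigma)$. Where
$\delta(\sigma)>0$, Lemma \ref{lem:phi} therefore gives, for almost every $t$,
\[
\phi(\rho_t,\ww_t)\le
\kappa^p\,\frac{|s'|^p\,\delta(\sigma)^p\,|\vv_i|^p}{(s\,\delta(\sigma))^{p-1}}
=(2p\kappa)^p\,|\vv_i|^p\,\delta(\sigma).
\]
Where $\delta(\sigma)=0$, we have $\ww_t=0$ and $\phi(\rho_t,\ww_t)=0$. Thus the
action is at most $(2p\kappa L)^p$.
\end{proof}

\section{Finiteness of the distance and convergence}

In each of the two cases we construct a density $\sigma$ depending on a parameter
$\lambda\in(0,1]$. The choice $\lambda=1$ gives the bound on the distance, and
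$\lambda\to0$ gives the convergence.

\subsection{The case of the whole space}

Here $\gamma=\Leb d$ and $(a,b)=(0,M)$. For $c>0$ let $\MM^+_{M,c}(\R^d)$ consist
of the measures $\mu=\rho\Leb d$ with $0\le\rho\le M$, total mass $c$ and
$\mom_p(\mu)<+\infty$.

\begin{proposition}\label{prop:Rd}
Let $\phi\in\mathcal A_p(0,M)$, let $\mu_0,\mu_1\in\MM^+_{M,c}(\R^d)$, and set
$m:=\big(\int|x|^p\,\d\mu_0\big)^{1/p}+\big(\int|x|^p\,\d\mu_1\big)^{1/p}$. For
every $\lambda\in(0,1]$,
\begin{equation}\label{eq:Rd}
\Wmod_{\phi,\Leb d}(\mu_0,\mu_1)\le256\,p\kappa\,
\Big(\lambda^{1/p}\,m+\lambda^{-(d+2)/q}\,W_p(\mu_0,\mu_1)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Write $\mu_i=\rho_i\Leb d$. Let $(X,Y)$ be any coupling of $\mu_0/c$ and
$\mu_1/c$, and let $Z$ be independent of $(X,Y)$ with law $\mu_0/c$. Consider the
random polygonal line
\[
X\ \longrightarrow\ (1+\lambda)X+\lambda Z\ \longrightarrow\
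(1+\lambda)Y+\lambda Z\ \longrightarrow\ Y .
\]
For $s\in[0,1]$ its three sides are described by
\[
S_1(s)=(1+s\lambda)X+s\lambda Z,\quad
S_2(s)=(1+\lambda)\big((1-s)X+sY\big)+\lambda Z,\quad
S_3(s)=(1+s\lambda)Y+s\lambda Z .
\]
Their lengths are $\ell_1=\lambda|X+Z|$, $\ell_2=(1+\lambda)|X-Y|$ and
$\ell_3=\lambda|Y+Z|$.

\emph{The density $\sigma$.} Let $\sigma_j$ be $c$ times the law of $S_j(U)$,
where $U$ is uniform on $[0,1]$ and independent of $(X,Y,Z)$. Multiplying a random
vector by $\alpha>0$ multiplies the supremum of its density by $\alpha^{-d}$, and
adding an independent vector does not increase this supremum. We apply this to
$X$, to $Y$ and to $Z$ on the first, third and second side respectively. It shows
that each $\sigma_j$ has a density, denoted by the same letter, and that
\[
\sigma_1,\sigma_3\le M\int_0^1\frac{\d s}{(1+s\lambda)^d}
\le M\int_0^1\Big(1-\frac{s\lambda}2\Big)\d s=M\Big(1-\frac\lambda4\Big),
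\qquad \sigma_2\le M\lambda^{-d}.
\]
Choose the weights $\theta_2:=\lambda^{d+1}/8$ and
$\theta_1=\theta_3:=(1-\theta_2)/2\ge1/3$, and put
$\sigma:=\sum_j\theta_j\sigma_j$. Then $0\le\sigma\le M(1-\lambda/8)$. It follows
that $\delta(\sigma)=\min\{\sigma,M-\sigma\}\ge\lambda\sigma/8$, so
\begin{equation}\label{eq:dom}
\sigma_j\le\frac{8}{\lambda\theta_j}\,\delta(\sigma),\qquad j=1,2,3 .
\end{equation}

\emph{The inequality \eqref{eq:test}.} Let $\zeta\in C^1_c(\R^d)$. The values of
$\zeta$ at two points of the polygonal line differ by at most the integral of
$|\nabla\zeta|$ along the line. Each of $\rho_0/c$, $\rho_1/c$ and $\sigma/c$ is
the density of a random point of this line. Write
$\|V\|:=(c\,\E|V|^p)^{1/p}$. By H\"older's inequality and \eqref{eq:dom},
\begin{align*}
\Big|\int\zeta\,(\sigma-\rho_i)\,\d x\Big|
&\le\sum_{j=1}^3c\,\E\big[\ell_j\,|\nabla\zeta(S_j(U))|\big]
\le\sum_{j=1}^3\|\ell_j\|\Big(\int|\nabla\zeta|^q\,\sigma_j\,\d x\Big)^{1/q}\\
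&\le\sum_{j=1}^3\Big(\frac8{\lambda\theta_j}\Big)^{1/q}\|\ell_j\|\,
\Big(\int|\nabla\zeta|^q\,\delta(\sigma)\,\d x\Big)^{1/q}.
\end{align*}
Now $\|\ell_1\|+\|\ell_3\|\le3\lambda m$ and $\|\ell_2\|\le2\|X-Y\|$. Hence
\eqref{eq:test} holds with
\[
L=72\,\lambda^{1/p}\,m+128\,\lambda^{-(d+2)/q}\,\|X-Y\| .
\]
We apply Lemma \ref{lem:main} and take the infimum over the couplings.
\end{proof}

\begin{theorem}[Finiteness in $\R^d$]\label{th:fin}
Let $\phi\in\mathcal A_p(0,M)$. There is a constant $C$, depending only on $\phi$
and $p$, such that for all $c>0$ and all $\mu_0,\mu_1\in\MM^+_{M,c}(\R^d)$
\begin{equation}\label{eq:moment}
\Wmod^p_{\phi,\Leb d}(\mu_0,\mu_1)\le
C\big(\mom_p(\mu_0)+\mom_p(\mu_1)\big)<+\infty .
\end{equation}
\end{theorem}

\begin{proof}
Take $\lambda=1$ in \eqref{eq:Rd}, and use $W_p(\mu_0,\mu_1)\le m$ and
$m^p\le2^{p-1}(\mom_p(\mu_0)+\mom_p(\mu_1))$.
\end{proof}

\begin{theorem}[Convergence in $\R^d$]\label{th:conv}
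Let $\phi\in\mathcal A_p(0,M)$ and $\mu_n,\mu\in\MM^+_{M,c}(\R^d)$. If
$\mu_n\to\mu$ weakly$^*$ and $\mom_p(\mu_n)\to\mom_p(\mu)$, then
$\Wmod_{\phi,\Leb d}(\mu_n,\mu)\to0$.
\end{theorem}

\begin{proof}
The function $\max\{1,|x|\}^p-|x|^p$ belongs to $C_c(\R^d)$, so
$\int|x|^p\,\d\mu_n\to\int|x|^p\,\d\mu$. By (A), $W_p(\mu_n,\mu)\to0$. Apply
\eqref{eq:Rd} to $\mu_n$ and $\mu$, and let first $n\to\infty$, then
$\lambda\to0$.
\end{proof}

\subsection{The case of a bounded domain}

Let $\Omega$ be a bounded connected open set with Lipschitz boundary, for instance
a bounded convex domain, and let $\gamma=\chi_\Omega\Leb d$. Fix $c$ such that
$\rho_\infty:=c/\Leb d(\Omega)\in(a,b)$. Let $\MM_{(a,b),c}(\Omega)$ consist of
the signed measures $\mu=\rho\gamma$ with $a\le\rho\le b$ and total mass $c$. With
$K$ as in (B), set
\[
\|f\|_*:=\sup_{\zeta\in K}\Big|\int_\Omega f\zeta\,\d x\Big|,\qquad
D:=(b-a)\sup_{\zeta\in K}\|\zeta\|_{L^1(\Omega)}<+\infty .
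\]
Any two functions with values in $[a,b]$ differ by at most $D$ in $\|\cdot\|_*$.

\begin{proposition}\label{prop:O}
Let $\phi\in\mathcal A_p(a,b)$ and $\mu_i=\rho_i\gamma\in\MM_{(a,b),c}(\Omega)$,
$i=0,1$. For every $\lambda\in(0,1]$,
\begin{equation}\label{eq:O}
\Wmod_{\phi,\gamma}(\mu_0,\mu_1)\le\frac{2p\kappa}{\delta(\rho_\infty)^{1/q}}
\Big(\lambda^{1/p}D+\lambda^{-1/q}\,\|\rho_0-\rho_1\|_*\Big).
\end{equation}
\end{proposition}

\begin{proof}
Take $\sigma:=(1-\lambda)\rho_0+\lambda\rho_\infty$. The functions
$\sigma-\rho_i=\lambda(\rho_\infty-\rho_0)+(\rho_0-\rho_i)$ have zero mean in
$\Omega$. Subtracting from $\zeta\in C^1_c(\R^d)$ its mean over $\Omega$, we get
\[
\Big|\int_\Omega\zeta\,(\sigma-\rho_i)\,\d x\Big|\le
\big(\lambda D+\|\rho_0-\rho_1\|_*\big)\,\|\nabla\zeta\|_{L^q(\Omega)} .
\]
By \eqref{eq:concave}, $\delta(\sigma)\ge\lambda\delta(\rho_\infty)$. So Lemma
\ref{lem:main} applies with
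$L=(\lambda\delta(\rho_\infty))^{-1/q}(\lambda D+\|\rho_0-\rho_1\|_*)$.
\end{proof}

\begin{theorem}[Boundedness in $\Omega$]\label{th:finO}
For $\phi\in\mathcal A_p(a,b)$, the diameter of $\MM_{(a,b),c}(\Omega)$ with
respect to $\Wmod_{\phi,\gamma}$ is at most
$4p\kappa D\,\delta(\rho_\infty)^{-1/q}<+\infty$.
\end{theorem}

\begin{proof}
Take $\lambda=1$ in \eqref{eq:O}.
\end{proof}

\begin{theorem}[Convergence in $\Omega$]\label{th:convO}
Let $\phi\in\mathcal A_p(a,b)$ and $\mu_n,\mu\in\MM_{(a,b),c}(\Omega)$. If
$\mu_n\to\mu$ weakly$^*$, then $\Wmod_{\phi,\gamma}(\mu_n,\mu)\to0$.
\end{theorem}

\begin{proof}
Let $\rho_n$ and $\rho$ be the densities. The functionals
$\zeta\mapsto\int_\Omega(\rho_n-\rho)\zeta\,\d x$ have norm at most $b-a$ on
$L^1(\Omega)$, and they tend to $0$ on the dense subspace $C_c(\Omega)$. They
therefore tend to $0$ uniformly on relatively compact sets, and (B) gives
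$\|\rho_n-\rho\|_*\to0$. In \eqref{eq:O} let first $n\to\infty$, then
$\lambda\to0$.
\end{proof}

\begin{remark}
Both convergence theorems are quantitative. Let $\mu_0\ne\mu_1$ and
$\beta:=1/(1+(d+2)(p-1))$. Choosing $\lambda=(W_p(\mu_0,\mu_1)/m)^{p\beta}$ in
\eqref{eq:Rd} and $\lambda=\|\rho_0-\rho_1\|_*/D$ in \eqref{eq:O}, we find
\begin{align*}
\Wmod_{\phi,\Leb d}(\mu_0,\mu_1)&\le
512\,p\kappa\,m^{1-\beta}\,W_p(\mu_0,\mu_1)^\beta,\\
\Wmod_{\phi,\gamma}(\mu_0,\mu_1)&\le
4p\kappa\,\big(D/\delta(\rho_\infty)\big)^{1/q}\,\|\rho_0-\rho_1\|_*^{1/p}.
\end{align*}
\end{remark}

\subsubsection{Appendix: the exponent in the moment bound}

This paragraph is not used above. Since $\mom_p(\mu_i)\ge c$, the inequality
\eqref{eq:moment} implies
\[
\Wmod_{\phi,\Leb d}(\mu_0,\mu_1)\le
C^{1/p}(2c)^{-1/q}\big(\mom_p(\mu_0)+\mom_p(\mu_1)\big).
\]
This is the form printed in Theorem 4.1 of the arXiv version of \cite{LM}, except
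that the constant depends on a lower bound for $c$. The dependence cannot be
removed.

Indeed, let $\phi$ be the action density of the mobility $h(r)=r(1-r)$. Let
$B_0,B_1$ be unit balls with centres at distance $4$, and let
$\mu_i=\eps\chi_{B_i}\Leb d$ with $0<\eps<1$. Choose $\zeta\in C^1_c(\R^d)$ with
$\zeta\ge0$, $|\nabla\zeta|\le1$, $\zeta=0$ on $B_0$ and $\zeta=1$ on $B_1$. Along
an admissible curve of finite action from $\mu_0$ to $\mu_1$, we have
$|\ww_t|\le\rho_t^{1/q}\phi(\rho_t,\ww_t)^{1/p}$ almost everywhere. By
\eqref{eq:ce}, the function $f(t):=\int\zeta^p\rho_t\,\d x$ is absolutely
continuous, and
\[
f'(t)=p\int\zeta^{p-1}\nabla\zeta\cdot\ww_t\,\d x\le
p\,f(t)^{1/q}\Big(\int\phi(\rho_t,\ww_t)\,\d x\Big)^{1/p}.
\]
Note that $f(0)=0$. Integrating the derivative of $(f+\tau)^{1/p}$ and letting
$\tau\downarrow0$, we obtain
\[
\Wmod_{\phi,\Leb d}(\mu_0,\mu_1)\ge f(1)^{1/p}=\big(\eps\Leb d(B_1)\big)^{1/p}.
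\]
The moments $\mom_p(\mu_i)$ are proportional to $\eps$, so letting $\eps\to0$
shows that the power $p$ in \eqref{eq:moment} is necessary.

\end{document}
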